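\documentclass{amsart}
\usepackage{a4wide,amssymb,mathtools,hyperref}

\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfj}{\mathbf{j}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfq}{\mathbf{q}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bfmu}{\boldsymbol{\mu}}
\newcommand{\bftheta}{\boldsymbol{\theta}}
\newcommand{\bfxi}{\boldsymbol{\xi}}
\newcommand{\bfOmega}{\boldsymbol{\Omega}}
\newcommand{\bfzero}{\boldsymbol{0}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
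\newcommand{\R}{\mathbb{R}}
\newcommand{\dc}{d_{\mathrm{c}}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremnonumber}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\title{A Quasi-Power Theorem with Optimal Dependence on the Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The quasi-power theorem of Heuberger and Kropf bounds the error of the normal approximation by $O(\phi^{-1/2})$ for distribution functions in a fixed dimension $m$. We prove the bound $O(m/\sqrt{\phi})$ for all convex sets, with a constant independent of $m$. We also construct a coupling with the normal distribution whose $L^p$ error is $O((m+p)/\sqrt\phi)$ for all $p\ge1$ at once. Both bounds are of optimal order. In fixed dimension, the coupling provides a speed of convergence in the singular case, too. The proof uses a Berry--Esseen inequality for convex sets and an approximate solution of the backward heat equation.
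\end{abstract}

\maketitle

\section{Introduction}

Many parameters of random combinatorial structures have no useful representation as sums of independent random variables, but their moment generating functions are close to large powers. Hwang~\cite{Hwang:1998} showed that this property alone yields a central limit theorem with the classical error term. Heuberger and Kropf extended his result to any fixed number of parameters.

\begin{theoremnonumber}[Heuberger and Kropf~\cite{HK}]
Fix $m\ge1$, $\tau>0$ and functions $u$, $v$ analytic on the polydisc $\max_j\abs{s_j}\le\tau$. Let $\bfOmega_n$ be random vectors in $\R^m$ such that, uniformly on this polydisc,
\begin{equation}\label{eq:HK}
\E(e^{\ip{\bfOmega_n}{\bfs}})=e^{u(\bfs)\phi_n+v(\bfs)}(1+O(\kappa_n^{-1})),\qquad \phi_n,\kappa_n\to\infty.
\end{equation}
If the Hessian $H_u(\bfzero)$ is invertible, then the distribution function of $(\bfOmega_n-\phi_n\nabla u(\bfzero))/\sqrt{\phi_n}$ is uniformly within $O(\phi_n^{-1/2})$ of that of the centred normal distribution with covariance matrix $H_u(\bfzero)$.
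\end{theoremnonumber}

The implicit constant depends on $m$ in an unspecified way, and the proof involves a sum over all partitions of $\{1,\dots,m\}$. Thus the theorem does not tell us how many parameters can be studied jointly. For singular $H_u(\bfzero)$, convergence in distribution is shown in~\cite{HK}, but without a rate.

Several related results are available. In fixed dimension, M\'eliot and Nikeghbali~\cite{MN} obtain rates over all convex sets from mod-Gaussian convergence and from bounds on cumulants; see also Saulis~\cite{Saulis} for large deviations. Zaitsev~\cite{Zaitsev:1986} bounds the Prokhorov distance under an analyticity assumption, with a factor $m^2$ and a logarithmic loss. Under the same assumption, he recently obtained a coupling with an exponentially integrable error for $m=1$ and raised the question of a multidimensional version~\cite{Zaitsev:2025}. Katsevich~\cite{Katsevich} treats saddle point approximations in growing dimension. That work concerns densities, whereas combinatorial parameters are usually discrete.

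For sums of $n$ independent vectors, the dependence on the dimension over convex sets was settled in 2026. Ling~\cite{Ling} proved a third moment bound with an absolute constant. Zhilova~\cite{Zhilova} found the optimal order $m/\sqrt n$ for identically distributed summands whose coordinates have bounded fourth moments. The same order is known for the quadratic transport distance, see the account in~\cite[Sec.~1.4]{Zhilova}; for other transport distances, see~\cite{Bonis,FK}. These results use the independence of the summands, which has no counterpart in~\eqref{eq:HK}.

In this article, we show that the quasi-power assumption alone gives an error linear in $m$, both for convex sets and for couplings. The results are stated below. Section~\ref{sec:BE} presents the two tools, a Berry--Esseen inequality and a smooth comparison variable, and Section~\ref{sec:examples} contains examples. The comparison variable is constructed in Section~\ref{sec:background} and the inequality is proved in Section~\ref{sec:proof-BE}. Sections~\ref{sec:proof-QP} and~\ref{sec:lower} establish the upper and the lower bounds, respectively.

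Vectors are printed in boldface. On $\CC^m$, we write $\abs{\bfz}$ for the Euclidean norm and $\ip{\bfz}{\bfw}=\sum_j z_jw_j$ for the bilinear product. We set $\norm{\bfX}_p=(\E\abs{\bfX}^p)^{1/p}$, and $\bfG$ always denotes a standard normal vector in $\R^m$. The total variation distance is $\dtv$, and
\[
\dc(\bfX,\bfY)=\sup\bigl\{\abs{\PP(\bfX\in K)-\PP(\bfY\in K)}\colon K\subseteq\R^m\text{ convex and Borel}\bigr\}.
\]
The letters $C$ and $c$ stand for positive absolute constants which may change from line to line. Constants in $O$-terms are absolute unless we say otherwise.

\begin{theorem}\label{th:QP}
For all $\tau$, $\sigma$, $B>0$, there is a constant $C_*=C_*(\tau,\sigma,B)$ with the following property. Let $m\ge1$, $\phi>0$, and let $\bfOmega$ be a random vector in $\R^m$ with
\[
\E(e^{\ip{\bfOmega}{\bfs}})=e^{u(\bfs)\phi+v(\bfs)}(1+E(\bfs))\qquad\text{for $\bfs\in\CC^m$, $\abs{\bfs}\le\tau$.}
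\]
Assume that, on this ball,
\begin{enumerate}
\item $u$ and $v$ are analytic, $u$ is real at real points, $\abs{u}\le B$ and $\abs{v}\le Bm$;
\item all eigenvalues of $\Sigma=H_u(\bfzero)$ are at least $\sigma$;
\item $\abs{E}\le1/2$.
\end{enumerate}
Set $\bfX=(\bfOmega-\phi\nabla u(\bfzero))/\sqrt\phi$ and let $\bfY$ be centred normal with covariance matrix $\Sigma$. Then
\begin{equation}\label{eq:QP-convex}
\dc(\bfX,\bfY)\le C_*\frac{m}{\sqrt\phi}.
\end{equation}
Moreover, there is a coupling of $\bfX$ and $\bfY$ such that
\begin{equation}\label{eq:QP-coupling}
\norm{\bfX-\bfY}_p\le C_*\frac{m+p}{\sqrt\phi}\qquad\text{for all $p\ge1$}.
\end{equation}
\end{theorem}

The statement is not asymptotic, so $m$, $u$ and $v$ may all vary with $n$, and the relative error $E$ need not tend to zero. Orthants are convex and the ball lies in the polydisc, so \eqref{eq:QP-convex} contains the theorem quoted above (after the normalisation $u(\bfzero)=v(\bfzero)=0$, see the proof of Corollary~\ref{cor:singular}). In view of~\cite{MN}, the new feature of \eqref{eq:QP-convex} is the factor $m$. This factor cannot be reduced, and neither can the factor $m+p$.

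\begin{proposition}\label{prop:lower}
There is an absolute constant $c>0$ such that the following holds.
\begin{enumerate}
\item For $3\le m\le cn$, there is a random vector satisfying the assumptions of Theorem~\ref{th:QP} with $\phi=n$, $\tau=c$ and $\sigma=B=1$ such that $\norm{\bfX-\bfY}_2\ge cm/\sqrt n$ for every coupling. If $m\le c\sqrt n$, then also $\dc(\bfX,\bfY)\ge cm/\sqrt n$.
\item Let $m=1$, $\phi=n$, and let $\Omega$ be a sum of $n$ independent standard exponential variables. For every odd $p\ge3$ and all couplings, $\liminf_{n\to\infty}\sqrt n\,\norm{X-Y}_p\ge cp$.
\end{enumerate}
\end{proposition}

Hence $m=o(\sqrt\phi)$ is exactly the range in which the quasi-power assumption guarantees asymptotic normality over convex sets. We do not claim that the factor $m$ is optimal for the smaller class of orthants.

In the singular case, distribution functions need not converge uniformly~\cite{HK}. Couplings are not affected by this obstacle: before any rescaling, $\bfOmega_n$ is always a normal vector plus an error of bounded order.

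\begin{corollary}\label{cor:singular}
Assume~\eqref{eq:HK}, with $H_u(\bfzero)$ singular or not. There is a $\delta>0$ such that, for all large $n$, the vector $\bfOmega_n$ can be coupled with a normal vector $\bfN_n$ of mean $\phi_n\nabla u(\bfzero)$ and covariance matrix $\phi_nH_u(\bfzero)$ so that
$\E\exp(\delta\abs{\bfOmega_n-\bfN_n})\le2$.
\end{corollary}

We derive Theorem~\ref{th:QP} from a result which only requires the one-dimensional projections to satisfy the condition of Statulevi\v{c}ius~\cite{SS}. Let $\Gamma_k$ denote the $k$-th cumulant.

\begin{theorem}\label{th:cumulants}
Let $R>0$, and let $\bfX$ be a centred random vector in $\R^m$ with identity covariance matrix and finite moments of all orders. Assume that
\begin{equation}\label{eq:cumulants}
\abs{\Gamma_k(\ip{\bftheta}{\bfX})}\le k!\,R^{2-k}\qquad\text{for all $k\ge3$ and all unit vectors $\bftheta\in\R^m$.}
\end{equation}
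Then $\dc(\bfX,\bfG)\le Cm/R$, and there is a coupling with $\norm{\bfX-\bfG}_p\le C(m+p)/R$ for all $p\ge1$.
\end{theorem}

By Cauchy's estimates, \eqref{eq:cumulants} holds for the centred distributions with identity covariance matrix in Zaitsev's class $\mathcal A_m(1/R)$. For these, \cite{Zaitsev:1986} and Strassen's theorem provide a coupling, depending on $\lambda$, with $\PP(\abs{\bfX-\bfG}>\lambda)\le Cm^2\exp(-c\lambda R/m^2)$. Theorem~\ref{th:cumulants} and Markov's inequality give a single coupling with
\[
\PP(\abs{\bfX-\bfG}>\lambda)\le\exp(m-c\lambda R)\qquad\text{for all $\lambda>0$}.
\]
This extends the result of~\cite{Zaitsev:2025} to all dimensions in the case of identity covariance. Zaitsev's class also admits arbitrarily ill-conditioned covariance matrices, for which we do not prove a uniform bound.

\section{A Berry--Esseen Inequality for Convex Sets}\label{sec:BE}

We write $\varphi_{\bfX}$ for the characteristic function of $\bfX$, and $\omega_m(r)$ for the volume of a ball of radius $r$ in $\R^m$. The notation $\E(W;F)$ means the expectation of $W$ times the indicator of $F$.

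\begin{theorem}\label{th:BE}
Let $\bfX$ and $\bfZ$ be integrable random vectors in $\R^m$. Suppose that $\bfZ$ has a locally Lipschitz density $f_{\bfZ}$ with $\int\abs{\nabla f_{\bfZ}}\le A$. For $T>0$ and $L\ge m/A$, set
\begin{align*}
J&=\frac{\omega_m(2L)}{(2\pi)^m}\int_{\abs{\bft}\le T}\abs{\varphi_{\bfX}(\bft)-\varphi_{\bfZ}(\bft)}\,d\bft,\\
\mathcal E&=LJ+\E(\abs{\bfX};\abs{\bfX}>L)+\E(\abs{\bfZ};\abs{\bfZ}>L).
\end{align*}
Then
\[
\dc(\bfX,\bfZ)\le\frac{45A\sqrt m}{T}+5\sqrt{A\mathcal E}.
\]
\end{theorem}

In our application, $A$ is of order $\sqrt m$ and $T$ is of order $R$, so the first summand has the required size. The difficulty is the volume factor in $J$. It is far too large to be compensated by $\varphi_{\bfX}-\varphi_{\bfG}$, which in general is only of order $1/R$. We therefore compare $\bfX$ with a smooth perturbation $\bfZ$ of $\bfG$ whose characteristic function agrees with that of $\bfX$ up to an exponentially small error.

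For a homogeneous polynomial $P$, let $\norm{P}=\max\{\abs{P(\bfz)}\colon\bfz\in\CC^m,\ \abs{\bfz}\le1\}$.

\begin{proposition}\label{prop:Z}
There are absolute constants $c_0$, $c_1\in(0,1/2)$ with the following property. Let $m\le c_0R^2$ and $V=\sum_{k\ge3}V_k$, where $V_k$ is a real homogeneous polynomial of degree $k$ with $\norm{V_k}\le R^{2-k}$. Then there is a bounded Lipschitz function $U\colon\R^m\to\R$ such that
\[
f_{\bfZ}(\bfx)=(2\pi)^{-m/2}e^{-\abs{\bfx}^2/2+U(\bfx)}
\]
is the density of a random vector $\bfZ$ and
\begin{align}
\abs[\big]{\E(e^{\ip{\bfZ}{\bfz}})e^{-\ip{\bfz}{\bfz}/2-V(\bfz)}-1}&\le e^{-c_1R^2}&&\text{for $\bfz\in\CC^m$, $\abs{\bfz}\le c_1R$},\label{eq:Z-mgf}\\
\abs{\nabla U(\bfx)}&\le\min\Bigl\{C\frac{m+\abs{\bfx}^2}{R},\frac{\sqrt m+\abs{\bfx}}{4}\Bigr\}&&\text{almost everywhere}.\label{eq:Z-grad}
\end{align}
If $V=V_3$ and $\Delta V=0$, then in addition, almost everywhere,
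\begin{equation}\label{eq:Z-cubic}
\abs{\nabla U(\bfx)-\nabla V(\bfx)}\le C(m^{3/2}+\abs{\bfx}^3)/R^2.
\end{equation}
\end{proposition}

The range $m\le c_0R^2$ is much larger than the range $m=o(R)$ in which $\bfZ$ is guaranteed to be close to $\bfG$ in total variation. We need all of it for the coupling. Also, $V$ need not come from a random vector, so the proposition will supply the examples for Proposition~\ref{prop:lower}.

\section{Examples of Central Limit Theorems in Growing Dimension}\label{sec:examples}

We describe two situations in which the constants $\tau$, $\sigma$ and $B$ do not depend on $m$. Call a random vector $\bfxi$ \emph{$b$-subexponential} if $\E\exp\abs{\ip{\bftheta}{\bfxi}}\le b$ for all real unit vectors $\bftheta$. In this section, $O$-constants may depend on $b$.

\subsection{Adjacent Letters in Random Words}
Let $\xi_0,\dots,\xi_n$ be independent, identically distributed letters from a finite alphabet. Let $\bfOmega_n=\sum_{i=1}^n\bfg(\xi_{i-1},\xi_i)$, where $\bfg(\xi_0,\xi_1)\in\R^m$ is $b$-subexponential. On the $L^2$ space of the letter distribution, define
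\[
(K_{\bfs}f)(x)=\E\bigl(e^{\ip{\bfg(x,\xi_1)}{\bfs}}f(\xi_1)\bigr).
\]
Then $K_{\bfzero}$ is the orthogonal projection onto the constants. The Hilbert--Schmidt norm of $K_{\bfs}-K_{\bfzero}$ is $\norm{e^{\ip{\bfg(\xi_0,\xi_1)}{\bfs}}-1}_2=O(\abs{\bfs})$ for $\abs{\bfs}\le1/4$. We integrate $\zeta^n(\zeta-K_{\bfs})^{-1}$ over the circles of radius $1/4$ around $0$ and $1$, on which the resolvent of $K_{\bfzero}$ has norm at most $4$. For $\abs{\bfs}\le\tau(b)$, this gives
\[
\E(e^{\ip{\bfOmega_n}{\bfs}})=\E\bigl((K_{\bfs}^n1)(\xi_0)\bigr)=\lambda(\bfs)^na(\bfs)+O(\abs{\bfs}4^{-n})
\]
with analytic functions $\lambda$, $a=1+O(\abs{\bfs})$. Thus Theorem~\ref{th:QP} applies with $\phi=n$ if all eigenvalues of $\lim_n\operatorname{Cov}(\bfOmega_n)/n$ are at least $\sigma$. The constant depends only on $b$ and $\sigma$.

For instance, take the columns of a uniformly random binary $(m+1)\times(n+1)$ matrix as letters. Let the $j$-th coordinate be the centred number of contiguous $2\times2$ blocks of ones in rows $j$ and $j+1$. Hoeffding's inequality, applied separately to even and odd $j$, gives an absolute bound for $b$. The Walsh function on the four entries of a block occurs only in the indicator of that block, with coefficient $1/16$, so we may take $\sigma=1/256$. The convex distance to the normal distribution is therefore $O(m/\sqrt n)$.

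\subsection{Dissections with Labelled Cells}
Let $N_n$ be a non-negative integer parameter satisfying~\eqref{eq:HK} in dimension one, with functions $u_0$ and $v_0$ such that $u_0(0)=0$ and $u_0'(0)>0$. An example is the number of cells in a random dissection of a convex $n$-gon, cf.~\cite[Sec.~3.2]{HK}. Give each cell an independent copy of a centred $b$-subexponential vector $\bfxi\in\R^m$ with identity covariance matrix, and let $\bfOmega_n$ be the sum of these labels. Then
\[
\E(e^{\ip{\bfOmega_n}{\bfs}})=\E(e^{N_n\ell(\bfs)}),\qquad\ell(\bfs)=\log\E(e^{\ip{\bfxi}{\bfs}})=O(\abs{\bfs}^2)
\]
on a ball whose radius does not depend on $m$. For large $n$, Theorem~\ref{th:QP} applies with $u=u_0\circ\ell$, $v=v_0\circ\ell$ and $\sigma=u_0'(0)$, uniformly in $m$.

\section{Analytic Background of the Comparison Variable}\label{sec:background}

For real $\bfz$, condition~\eqref{eq:Z-mgf} says that $\E(e^{U(\bfz+\bfG)})$ is close to $e^{V(\bfz)}$. So we have to run the heat equation backwards from $e^V$. We take logarithms and solve the resulting equation in polynomials of degree of order $R^2$. The estimates use the method of majorants, which Brydges and Kennedy~\cite{BK} applied to an equation of this type. That logarithms allow expansions far beyond the range of normal approximation is also seen in the work of Katsevich and Katsevich~\cite{KK} on Laplace integrals.

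The direct estimate for the Laplacian $\Delta=\sum_j\partial^2/\partial z_j^2$ in degree $k$ is of order $k^2m$. We need the following better one.

\begin{lemma}\label{le:polynomial}
Let $P$ be homogeneous of degree $k\ge1$ and $\abs{\bfz}\le1$. Then
\[
\abs{\nabla P(\bfz)}\le ek\norm{P},\qquad\abs{\Delta P(\bfz)}\le11k(k+m)\norm{P}.
\]
\end{lemma}
\begin{proof}
For a unit vector $\bfe\in\CC^m$, Cauchy's estimates for $\lambda\mapsto P(\bfz+\lambda\bfe)$ on $\abs{\lambda}=1/k$ give $\abs{\partial_{\bfe}P(\bfz)}\le ek\norm P$ and $\abs{\partial_{\bfe}^2P(\bfz)}\le2ek^2\norm P$. If $\bfe$ is real and orthogonal to $\Re\bfz$ and $\Im\bfz$, then $\abs{\bfz+\lambda\bfe}^2\le1+\abs\lambda^2$. In that case, the circle $\abs\lambda=k^{-1/2}$ gives $\abs{\partial_{\bfe}^2P(\bfz)}\le2\sqrt e\,k\norm P$. Now compute $\Delta P$ in a real orthonormal basis in which all but at most two vectors are of this kind.
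\end{proof}

Let $V$ be as in Proposition~\ref{prop:Z}. Since $1\le m\le c_0R^2$, a small choice of $c_0$ makes $R$ as large as we wish. Set
\[
\varrho=R/300,\qquad D=\lfloor\varrho^2/22\rfloor.
\]
We may assume that $D\ge m+4$. Let $[\,\cdot\,]_{\le D}$ denote the sum of the terms of degree at most $D$. In the space of real polynomials of degree at most $D$, consider the ordinary differential equation
\begin{equation}\label{eq:flow}
\partial_th=-\tfrac12\Delta h-\tfrac12[\ip{\nabla h}{\nabla h}]_{\le D},\qquad h(0,\cdot)=[V]_{\le D}.
\end{equation}

\begin{lemma}\label{le:flow}
The solution of~\eqref{eq:flow} exists for $0\le t\le1$. For these $t$ and $\abs{\bfz}\le\varrho/2$,
\begin{gather}
\abs{h(t,\bfzero)}\le Cm^2/R^2,\qquad\abs{\nabla h(t,\bfz)}\le C(m+\abs{\bfz}^2)/R,\label{eq:h-bounds}\\
\abs[\big]{\bigl(\partial_th+\tfrac12\Delta h+\tfrac12\ip{\nabla h}{\nabla h}\bigr)(t,\bfz)}\le2^{-D}R^2.\label{eq:residual}
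\end{gather}
If $V=V_3$ and $\Delta V=0$, then also $\abs{\nabla h(t,\bfz)-\nabla V(\bfz)}\le C(m^{3/2}+\abs{\bfz}^3)/R^2$.
\end{lemma}
\begin{proof}
Let $h_k$ be the homogeneous part of degree $k$ and $b_k(t)=k\norm{h_k(t,\cdot)}$. These functions are locally Lipschitz on the interval of existence, and $b_k=0$ for $k>D$. By Lemma~\ref{le:polynomial},
\begin{equation}\label{eq:hk}
\norm{\partial_th_k}\le\frac{11}2(k+2+m)b_{k+2}+4\sum_{\substack{i+j=k+2\\i,j\ge1}}b_ib_j.
\end{equation}
The first summand is at most $11Db_{k+2}$. Let $S(t,y)=\sum_{k\ge1}b_k(t)y^{k-1}$ for $y>0$. We multiply~\eqref{eq:hk} by $ky^{k-1}$ and sum over $k\ge1$ to obtain, for almost all $t$,
\[
\partial_tS\le\frac{11D}{y}\partial_yS+4\partial_y(S^2)=\Bigl(\frac{11D}y+8S\Bigr)\partial_yS.
\]
As $11D/\varrho\le\varrho/2$, the function $\eta(t)=S(t,(2-t)\varrho)$ satisfies $\eta'\le(8\eta-\varrho/2)\partial_yS$ for almost all $t\le1$. Thus it does not increase as long as $\eta\le\varrho/16$. Initially,
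\[
\eta(0)\le\sum_{k\ge3}kR^{2-k}(2\varrho)^{k-1}\le\frac{16\varrho^2}R<\frac\varrho{16}.
\]
It follows that
\begin{equation}\label{eq:bk}
S(t,\varrho)\le\varrho/16,\qquad b_k(t)\le\varrho^{2-k}/16.
\end{equation}
The right-hand side of~\eqref{eq:flow} does not involve $h_0$, so the solution remains bounded and exists up to $t=1$.

The lowest degrees admit better bounds. By~\eqref{eq:hk} and~\eqref{eq:bk}, we have $b_1'\le Cm/R+b_1$. Since $b_1(0)=0$, this gives $b_1\le Cm/R$. Next, $b_2'\le Cm/R^2+b_2$ and $b_2(0)=0$ give $b_2\le Cm/R^2$. Finally, $\abs{\partial_th_0}\le Cmb_2+4b_1^2\le Cm^2/R^2$. Together with $\abs{\nabla h}\le e\sum_kb_k\abs{\bfz}^{k-1}$, these estimates prove~\eqref{eq:h-bounds}.

The function in~\eqref{eq:residual} consists of the terms of $\frac12\ip{\nabla h}{\nabla h}$ of degree greater than $D$. Its modulus is at most $4\cdot2^{-D}S(t,\varrho)^2\le2^{-D}R^2$.

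Now let $V$ be a harmonic cubic. Then~\eqref{eq:hk} with $k=3$ gives $\norm{h_3-V}\le Cm/R^3$. Hence $\norm{\Delta h_3}=\norm{\Delta(h_3-V)}\le Cm^2/R^3$ and $\norm{\partial_th_1}\le\frac12\norm{\Delta h_3}+8b_1b_2\le Cm^2/R^3$. Therefore,
\[
\abs{\nabla h-\nabla V}\le C\Bigl(\frac{m^2}{R^3}+\frac{m\abs{\bfz}}{R^2}+\frac{m\abs{\bfz}^2}{R^3}+\frac{\abs{\bfz}^3}{R^2}\Bigr).
\]
The last assertion follows from $\sqrt m\le R$, $\abs{\bfz}\le R$ and $m\abs{\bfz}\le m^{3/2}+\abs{\bfz}^3$.
\end{proof}

These bounds only hold on a ball. We pass to the whole space by stopping a Brownian motion.

\begin{proof}[Proof of Proposition~\ref{prop:Z}]
Let $r=aR$. We first choose the absolute constant $a$ and then $c_0$ so small that
\[
2r\le\varrho/2,\qquad m\le r^2/100,\qquad2^{-D}R^2\le e^{-r^2},
\]
and, for $0\le t\le 1$ and $\abs{\bfw}\le2r$,
\begin{equation}\label{eq:small-h}
\abs{h(t,\bfw)}\le r^2/100,\qquad\abs{\nabla h(t,\bfw)}\le(\sqrt m+\abs{\bfw})/4.
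\end{equation}
This is possible because~\eqref{eq:h-bounds} bounds the last two quantities by $Car^2$ and $Ca(\sqrt m+\abs{\bfw})$. Let $\Pi$ be the nearest point projection from $\R^m$ onto the ball $\abs{\bfx}\le r$, and set $U_0(\bfx)=h(1,\Pi(\bfx))$.

Fix $\bfz\in\CC^m$ with $\abs{\bfz}\le r/100$. For $0\le t\le1$ and real $\bfx$ with $\abs{\bfx}\le r$, let
\[
F(t,\bfx)=\exp\Bigl(h(t,\bfx+(1-t)\bfz)+\ip{\bfx}{\bfz}+\frac{1-t}2\ip{\bfz}{\bfz}\Bigr).
\]
Then $\abs F\le e^{r^2/40}$. Differentiation shows that $(\partial_tF+\frac12\Delta F)/F$ is the function in~\eqref{eq:residual}, evaluated at $\bfx+(1-t)\bfz$. Let $\bfB_t$ be a standard Brownian motion in $\R^m$, and let $\vartheta$ be the minimum of $1$ and the first time at which $\abs{\bfB_t}=r$. It\^o's formula gives
\[
\abs{\E F(\vartheta,\bfB_\vartheta)-F(0,\bfzero)}\le e^{r^2/40-r^2}.
\]
By Doob's inequality for the submartingale $\exp(\abs{\bfB_t}^2/4)$, we have $\PP(\vartheta<1)\le2^{m/2}e^{-r^2/4}\le e^{-r^2/5}$.

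On the event $\vartheta=1$, the variables $F(\vartheta,\bfB_\vartheta)$ and $\exp(U_0(\bfB_1)+\ip{\bfB_1}{\bfz})$ coincide. The event $\vartheta<1$ contributes at most $e^{r^2/40-r^2/5}$ to the expectation of the first. By the Cauchy--Schwarz inequality, it contributes at most $\exp(r^2/100+\abs{\bfz}^2-r^2/10)\le e^{-r^2/12}$ to that of the second. Thus
\[
M_0(\bfz):=\E\bigl(e^{U_0(\bfG)+\ip{\bfG}{\bfz}}\bigr)=F(0,\bfzero)+O(e^{-r^2/12}).
\]
We have $\abs{V(\bfz)-h(0,\bfz)}\le2^{-D}R^2$ and $\abs{\ip{\bfz}{\bfz}/2+V(\bfz)}\le\abs{\bfz}^2\le10^{-4}r^2$. Consequently,
\[
M_0(\bfz)=e^{\ip{\bfz}{\bfz}/2+V(\bfz)}\bigl(1+O(e^{-r^2/13})\bigr).
\]
Set $U=U_0-\log M_0(\bfzero)$. After decreasing $c_0$ once more, we obtain~\eqref{eq:Z-mgf} with $c_1=\min\{a/100,a^2/14\}$.

As $\Pi$ is $1$-Lipschitz, \eqref{eq:Z-grad} follows from~\eqref{eq:h-bounds} and~\eqref{eq:small-h}. For $\abs{\bfx}<r$, estimate~\eqref{eq:Z-cubic} is part of Lemma~\ref{le:flow}. For $\abs{\bfx}>r$, both gradients are $O(\abs{\bfx}^2/R)=O(\abs{\bfx}^3/R^2)$.
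\end{proof}

To compare $\bfZ$ with $\bfG$, we use the Gaussian Poincar\'e inequalities~\cite[Ch.~2]{Pisier}: for locally Lipschitz $g$,
\begin{equation}\label{eq:Poincare}
\norm{g(\bfG)-\E g(\bfG)}_q\le2\norm{\nabla g(\bfG)}_q,\qquad q\in\{1,2\}.
\end{equation}

\begin{lemma}\label{le:Z}
Let $\bfZ$ be as in Proposition~\ref{prop:Z} and $p\ge1$. Then $\norm{\bfZ}_p$ and $\norm{\bfG}_p$ are at most $\sqrt{2(m+p)}$, and
\[
\norm{\nabla U(\bfZ)}_p\le C\frac{m+p}R,\qquad\int\abs{\nabla f_{\bfZ}}\le3\sqrt m,\qquad
\dtv(\bfZ,\bfG)\le\norm{e^{U(\bfG)/2}-1}_2\le C\frac mR.
\]
\end{lemma}
\begin{proof}
For $q\ge0$, integration by parts gives
\[
\E\abs{\bfZ}^{q+2}=(m+q)\E\abs{\bfZ}^q+\E\bigl(\abs{\bfZ}^q\ip{\bfZ}{\nabla U(\bfZ)}\bigr).
\]
By~\eqref{eq:Z-grad}, $\ip{\bfx}{\nabla U(\bfx)}\le(m+3\abs{\bfx}^2)/8$. Hence $\E\abs{\bfZ}^{q+2}\le2(m+q)\E\abs{\bfZ}^q$, and H\"older's inequality yields $\norm{\bfZ}_{q+2}^2\le2(m+q)$. The same computation with $U=0$ covers $\bfG$. The next two bounds follow from~\eqref{eq:Z-grad} and $\int\abs{\nabla f_{\bfZ}}=\E\abs{\bfZ-\nabla U(\bfZ)}$.

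The variable $W=e^{U(\bfG)/2}$ satisfies $\E W^2=1$. Thus $\dtv(\bfZ,\bfG)=\frac12\E\abs{W^2-1}\le\norm{W-1}_2$. By~\eqref{eq:Poincare},
\[
\norm{W-1}_2^2=2(1-\E W)\le2\operatorname{Var}W\le2\norm{\nabla U(\bfZ)}_2^2.\qedhere
\]
\end{proof}

\section{Proof of the Berry--Esseen Inequality}\label{sec:proof-BE}

Throughout this section, the assumptions of Theorem~\ref{th:BE} are in force. As in Esseen's classical argument, we add an independent variable whose characteristic function has compact support. The kernel is the one used by Diakonikolas, Kane and Nelson~\cite{DKN}.

\begin{lemma}\label{le:Q}
There is a rotation invariant random vector $\bfQ$ with $\varphi_{\bfQ}(\bft)=0$ for $\abs{\bft}>T$ and $\E\abs{\bfQ}^2\le10m^2/T^2$.
\end{lemma}
\begin{proof}
Let $g(\bft)=(1-4\abs{\bft}^2/T^2)_+$, and let the density of $\bfQ$ be proportional to the square of the Fourier transform of $g$. Then $\varphi_{\bfQ}$ is a multiple of $g*g$. Plancherel's theorem and polar coordinates give
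$\E\abs{\bfQ}^2=\int\abs{\nabla g}^2/\int g^2=2m(m+4)/T^2$.
\end{proof}

Estimating the effect of $\bfQ$ by its length would lead to $Am/T$ instead of $A\sqrt m/T$. We avoid this loss by first considering convex test functions, for which the smoothing can be removed by extrapolation. We will twice use that, by integration by parts,
\begin{equation}\label{eq:Laplace}
\E\,\Delta g(\bfZ)=-\int\ip{\nabla g}{\nabla f_{\bfZ}}\le A\sup\abs{\nabla g}
\end{equation}
for every $C^2$ function $g$ with bounded first and second derivatives.

\begin{lemma}\label{le:convex-functions}
Every convex $1$-Lipschitz function $\rho\colon\R^m\to\R$ satisfies
\[
\abs{\E\rho(\bfX)-\E\rho(\bfZ)}\le\zeta:=\frac{500Am}{T^2}+6\mathcal E.
\]
\end{lemma}
\begin{proof}
By mollification, we may assume that $\rho$ is smooth with bounded second derivatives. We may also assume $\rho(\bfzero)=0$. Take $\bfQ$ independent of $\bfX$ and $\bfZ$, and set
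\[
a(t)=\E\rho(\bfX+t\bfQ),\qquad b(t)=\E\rho(\bfZ+t\bfQ).
\]
Both functions are even and convex, and thus non-decreasing for $t\ge0$.

By~\eqref{eq:Laplace}, the function $F(\bfq)=\E\rho(\bfZ+\bfq)$ satisfies $\Delta F\le A$. The derivative of its mean over the sphere $\abs{\bfq}=r$ equals $r/m$ times the mean of $\Delta F$ over the ball. So this spherical mean is at most $F(\bfzero)+Ar^2/(2m)$. As $\bfQ$ is rotation invariant,
\[
0\le b(t)-b(0)\le\beta t^2,\qquad\beta:=5Am/T^2.
\]

Let $j\in\{1,2\}$. By Fourier inversion, the densities of $\bfX+j\bfQ$ and $\bfZ+j\bfQ$ differ by at most $J/\omega_m(2L)$. Hence the ball of radius $2L$ contributes at most $2LJ$ to $\abs{a(j)-b(j)}$. If $\abs{\bfx+\bfq}>2L$, then $\abs{\rho(\bfx+\bfq)}\le2\abs{\bfx}1_{\abs{\bfx}>L}+2\abs{\bfq}^2/L$. Using Lemma~\ref{le:Q} and $L\ge m/A$, we get
\[
\abs{a(j)-b(j)}\le w:=2\mathcal E+160Am/T^2.
\]
Monotonicity gives $a(0)\le a(1)\le b(0)+\beta+w$. Convexity gives
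\[
a(0)\ge2a(1)-a(2)\ge2b(1)-b(2)-3w\ge b(0)-4\beta-3w.
\]
Since $4\beta+3w=\zeta$, the lemma follows.
\end{proof}

The next lemma is a version of the divergence theorem argument for the Gaussian perimeter of convex sets, cf.\ Ball~\cite{Ball}.

\begin{lemma}\label{le:shell}
Let $\rho(\bfx)=\max_{1\le i\le k}(\ip{\bftheta_i}{\bfx}-a_i)$ with real $a_i$ and unit vectors $\bftheta_i\in\R^m$. Then $\rho(\bfZ)$ has a density bounded by $A$.
\end{lemma}
\begin{proof}
The mollifications $\rho_\varepsilon$ of $\rho$ are convex and $1$-Lipschitz, and $\abs{\nabla\rho_\varepsilon}\to1$ almost everywhere. Let $\chi\ge0$ be continuous with compact support, and choose $\Psi$ with $\Psi'(t)=\int_{-\infty}^t\chi$. Then $\Delta(\Psi\circ\rho_\varepsilon)\ge\chi(\rho_\varepsilon)\abs{\nabla\rho_\varepsilon}^2$. Applying~\eqref{eq:Laplace} and letting $\varepsilon\to0$ gives $\E\chi(\rho(\bfZ))\le A\int\chi$.
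\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:BE}]
First let $K=\{\rho\le0\}$ be a polyhedron, with $\rho$ as in Lemma~\ref{le:shell}. For $r>0$, we apply Lemma~\ref{le:convex-functions} to $(\rho+r)_+$ and $\rho_+$, and then Lemma~\ref{le:shell}. This yields
\begin{align*}
\PP(\rho(\bfX)>0)&\le\frac1r\int_{-r}^0\PP(\rho(\bfX)>t)\,dt
\le\frac1r\int_{-r}^0\PP(\rho(\bfZ)>t)\,dt+\frac{2\zeta}r\\
&\le\PP(\rho(\bfZ)>0)+\frac{Ar}2+\frac{2\zeta}r.
\end{align*}
Integration over $[0,r]$ gives the corresponding lower bound. With $r=2\sqrt{\zeta/A}$, we obtain
\[
\abs{\PP(\bfX\in K)-\PP(\bfZ\in K)}\le2\sqrt{A\zeta}\le\frac{45A\sqrt m}T+5\sqrt{A\mathcal E}.
\]
Decreasing limits extend this to closed convex sets, and increasing limits then extend it to open convex sets. Every convex set lies between its interior and its closure, which have the same probability for $\bfZ$.
\end{proof}

\section{Proof of the Quasi-Power Theorem}\label{sec:proof-QP}

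We first prove Theorem~\ref{th:cumulants} and then deduce Theorem~\ref{th:QP} and Corollary~\ref{cor:singular}. Moments are controlled by a standard net argument.

\begin{lemma}\label{le:net}
Let $\lambda>0$ and $b\ge0$. If a random vector $\bfS$ in $\R^m$ satisfies $\E(e^{\ip{\bfS}{\bfs}})\le e^b$ for all real $\bfs$ with $\abs{\bfs}=\lambda$, then $\norm{\bfS}_p\le2(2m+b+p)/\lambda$ for $p\ge1$.
\end{lemma}
\begin{proof}
The unit sphere has a $1/2$-net of at most $5^m$ points $\bftheta$, and $\abs{\bfS}\le2\max_{\bftheta}\ip{\bftheta}{\bfS}$. Hence $\PP(\lambda\abs{\bfS}/2>2m+b+t)\le e^{-t}$ for $t\ge0$. A standard exponential variable has $L^p$ norm at most $p$.
\end{proof}

Let $\bfX$ be as in Theorem~\ref{th:cumulants}, and let $V_k$ be the homogeneous polynomial with $V_k(\bfx)=\Gamma_k(\ip{\bfx}{\bfX})/k!$ for real $\bfx$. By Banach's theorem~\cite{Banach}, a symmetric multilinear form on a Euclidean space attains its norm on the diagonal. Therefore $\abs{V_k(\bfx+i\bfy)}\le R^{2-k}(\abs{\bfx}+\abs{\bfy})^k$, and so $\norm{V_k}\le2^{k/2}R^{2-k}\le(R/3)^{2-k}$ for $k\ge3$. Replacing $R$ by $R/3$, we assume from now on that $\norm{V_k}\le R^{2-k}$.

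Set $V=\sum_{k\ge3}V_k$. The exponential moment series of each projection $\ip{\bftheta}{\bfX}$ has radius of convergence at least $R$. Hence
\[
\E(e^{\ip{\bfX}{\bfz}})=e^{\ip{\bfz}{\bfz}/2+V(\bfz)}\qquad\text{for $\abs{\bfz}<R$}.
\]
For real $\bfz$ with $\abs{\bfz}\le R/4$, this is at most $e^{\abs{\bfz}^2}$. Lemma~\ref{le:net} with $\lambda=\min\{\sqrt{m+p},R/4\}$ gives
\begin{equation}\label{eq:X-moments}
\norm{\bfX}_p\le C\Bigl(\sqrt{m+p}+\frac{m+p}R\Bigr).
\end{equation}

Let $c_2\le c_0$ be a positive absolute constant, to be fixed in the next lemma. If $m>c_2R^2$, then $m/R\ge\sqrt{c_2}$ and $\sqrt{m+p}\le(m+p)/(\sqrt{c_2}R)$, so Theorem~\ref{th:cumulants} holds with any coupling. We therefore assume $m\le c_2R^2$ and take $\bfZ$ from Proposition~\ref{prop:Z}.

By~\eqref{eq:X-moments}, Lemma~\ref{le:Z} and Markov's inequality with $p=R^2$, there is an absolute constant $C_1\ge1$ such that $L=C_1R$ satisfies
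\begin{equation}\label{eq:tails}
\PP(\abs{\bfS}>L)\le L^{-1}\E(\abs{\bfS};\abs{\bfS}>L)\le e^{-R^2}\qquad\text{for $\bfS\in\{\bfX,\bfZ,\bfG\}$}.
\end{equation}
We set $T=c_1R$ and define $J$ and $\mathcal E$ as in Theorem~\ref{th:BE}.

\begin{lemma}\label{le:convex}
If $c_2$ is small enough, then $J\le e^{-c_1R^2/2}$ and $\dc(\bfX,\bfG)\le Cm/R$.
\end{lemma}
\begin{proof}
By~\eqref{eq:Z-mgf} and $\abs{\varphi_{\bfX}}\le1$, we have $\abs{\varphi_{\bfX}-\varphi_{\bfZ}}\le e^{-c_1R^2}$ for $\abs{\bft}\le T$. The estimate $\omega_m(r)\le(2\pi er^2/m)^{m/2}$ gives
\[
J\le(2ec_1C_1R^2/m)^me^{-c_1R^2}.
\]
The first assertion follows because $x\log(2ec_1C_1/x)\to0$ as $x=m/R^2\to0$. Together with~\eqref{eq:tails}, it implies $\mathcal E\le CRe^{-cR^2}\le C/R^2$. Theorem~\ref{th:BE} with $A=3\sqrt m$ now shows that $\dc(\bfX,\bfZ)\le Cm/R$, and Lemma~\ref{le:Z} gives the same bound for $\dc(\bfZ,\bfG)$.
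\end{proof}

For the coupling, we need that a small amount of normal noise makes $\bfX$ and $\bfZ$ almost indistinguishable. It is important that no factor $\varepsilon^{-m}$ appears in the following estimate.

\begin{lemma}\label{le:TV}
For $0<\varepsilon\le1$ and $\bfG$ independent of $\bfX$ and $\bfZ$,
\[
\dtv(\bfX+\varepsilon\bfG,\bfZ+\varepsilon\bfG)\le C2^{m/4}e^{-c\varepsilon^2R^2}.
\]
\end{lemma}
\begin{proof}
Let $g$ be the square root of the density of $\varepsilon\bfG$. Let $g_T$ be the real function obtained by restricting the Fourier transform of $g$ to $\abs{\bft}\le T/2$. The squared Fourier transform of $g$ is proportional to the density of $\bfG/(2\varepsilon)$. By Plancherel's theorem, $\int g_T^2\le1$ and
\[
\int(g-g_T)^2=\PP(\abs{\bfG}>\varepsilon T)\le2^{m/2}e^{-\varepsilon^2T^2/4}.
\]
The Cauchy--Schwarz inequality gives $\int\abs{g^2-g_T^2}\le2\cdot2^{m/4}e^{-\varepsilon^2T^2/8}$.

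Let $\nu$ be the difference of the distributions of $\bfX$ and $\bfZ$. The Fourier transform of $g_T^2$ is bounded by $1$ and vanishes for $\abs{\bft}>T$, so $\int_{\abs{\bfx}\le2L}\abs{\nu*g_T^2}\le J$. By~\eqref{eq:tails}, $\int_{\abs{\bfx}>2L}\abs{\nu*g^2}\le4e^{-R^2}$. Altogether,
\[
\int\abs{\nu*g^2}\le J+4e^{-R^2}+4\cdot2^{m/4}e^{-\varepsilon^2T^2/8}.\qedhere
\]
\end{proof}

Closeness in total variation carries over to conditional expectations as follows.

\begin{lemma}\label{le:conditional}
Let $(\bfS,\bfW)$ and $(\bfS',\bfW')$ be pairs of random vectors which agree outside an event $F$ of probability $\delta$. If $\bfS$ and $\bfS'$ have densities and $p\ge1$, then
\[
\norm{\E(\bfW\mid\bfS)}_p\le2\norm{\E(\bfW'\mid\bfS')}_p+2\delta^{1/(2p)}\bigl(\norm{\bfW}_{2p}+\norm{\bfW'}_{2p}\bigr).
\]
\end{lemma}
\begin{proof}
Denote the densities by $f$ and $g$, and let $K=\{g>2f\}$. Then
\[
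\PP(\bfS\in K)\le\PP(\bfS'\in K)-\PP(\bfS\in K)\le\delta.
\]
The vector measure $\E(\bfW1_{F^c};\bfS\in\cdot\,)$ has a density $\bfj$, and the second pair defines the same measure. Thus $\E(\bfW1_{F^c}\mid\bfS)=(\bfj/f)(\bfS)$ and $\E(\bfW'1_{F^c}\mid\bfS')=(\bfj/g)(\bfS')$. Integrating over the set where $\bfj\ne\bfzero$, we have $\int_{K^c}\abs{\bfj}^pf^{1-p}\le2^{p-1}\int\abs{\bfj}^pg^{1-p}$. Hence
\[
\norm{\E(\bfW1_{F^c}\mid\bfS)1_{\bfS\notin K}}_p\le2\norm{\E(\bfW'1_{F^c}\mid\bfS')}_p\le2\norm{\E(\bfW'\mid\bfS')}_p+2\norm{\bfW'1_F}_p.
\]
The remaining part of $\E(\bfW\mid\bfS)$ has norm at most $\norm{\bfW1_F}_p+\norm{\bfW1_{\bfS\in K}}_p$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

We now move $\bfX$ to $\bfG$ along the Ornstein--Uhlenbeck interpolation and integrate the velocity. This method is due to Otto and Villani~\cite{OV} and has been used for central limit theorems in~\cite{Bonis,FK}.

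To obtain one coupling for all $p$, we use the superposition principle~\cite[Thm.~8.2.1]{AGS}. Let $\mu_\alpha$, for $\alpha$ in a compact interval, be a weakly continuous family of probability measures on $\R^m$. Suppose that $\partial_\alpha\mu_\alpha+\operatorname{div}(\bfw_\alpha\mu_\alpha)=0$ in the sense of distributions, where $\bfw$ is a Borel vector field with $\iint\abs{\bfw_\alpha}^2\,d\mu_\alpha\,d\alpha<\infty$. Then there is a random absolutely continuous path $\gamma$ such that $\gamma(\alpha)$ has distribution $\mu_\alpha$ for all $\alpha$, and $\gamma'(\alpha)=\bfw_\alpha(\gamma(\alpha))$ for almost all $\alpha$.

\begin{proof}[Proof of Theorem~\ref{th:cumulants}]
By Lemma~\ref{le:convex}, only the coupling remains to be constructed. For $\bfS\in\{\bfX,\bfZ\}$, an independent $\bfG$ and $0\le\alpha\le\pi/2$, set
\[
\bfS_\alpha=\bfS\cos\alpha+\bfG\sin\alpha,\qquad\dot\bfS_\alpha=-\bfS\sin\alpha+\bfG\cos\alpha.
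\]
Differentiating $\E g(\bfX_\alpha)$ for test functions $g$ shows that the distributions of $\bfX_\alpha$ satisfy the above equation with $\bfw_\alpha(\bfx)=\E(\dot\bfX_\alpha\mid\bfX_\alpha=\bfx)$. This field is square integrable by Jensen's inequality. The endpoints of $\gamma$ are a coupling of $\bfX$ and $\bfG$, and Minkowski's inequality gives
\begin{equation}\label{eq:path}
\norm{\gamma(0)-\gamma(\pi/2)}_p\le\int_0^{\pi/2}\norm{\E(\dot\bfX_\alpha\mid\bfX_\alpha)}_p\,d\alpha\qquad\text{for all $p\ge1$}.
\end{equation}

Fix $p$ and $0<\alpha<\pi/2$, and set $N=m+p$. We first bound the velocity for $\bfZ$. For a test function $g$, integration by parts gives
\[
\E\bigl((\bfZ-\nabla U(\bfZ))g(\bfZ_\alpha)\bigr)=\cos\alpha\,\E\nabla g(\bfZ_\alpha),\qquad
\E\bigl(\bfG g(\bfZ_\alpha)\bigr)=\sin\alpha\,\E\nabla g(\bfZ_\alpha).
\]
Thus $\E(\dot\bfZ_\alpha\mid\bfZ_\alpha)=-\sin\alpha\,\E(\nabla U(\bfZ)\mid\bfZ_\alpha)$. By Lemma~\ref{le:Z}, its $L^p$ norm is at most $CN/R$.

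To transfer this bound to $\bfX$, let $\varepsilon=\frac12\sin\alpha$, $a=\frac12\cos\alpha$ and $b=\sqrt{1-a^2}$. Write $\bfG=a\bfG_1+b\bfG_2$ with standard normal vectors $\bfG_1$ and $\bfG_2$, independent of each other and of $\bfS$. Both
\[
\bfS_\alpha=(\bfS+\varepsilon\bfG_1)\cos\alpha+b\bfG_2\sin\alpha
\quad\text{and}\quad
\bfW_{\bfS}:=-(\bfS+\varepsilon\bfG_1)\sin\alpha+\frac{(1+\varepsilon^2)\cos\alpha}b\bfG_2
\]
are functions of $\bfS+\varepsilon\bfG_1$ and $\bfG_2$. Hence $(\bfX_\alpha,\bfW_{\bfX})$ and $(\bfZ_\alpha,\bfW_{\bfZ})$ can be coupled so that they agree outside an event of probability $\delta=\dtv(\bfX+\varepsilon\bfG_1,\bfZ+\varepsilon\bfG_1)$. Since $\delta\le1$ and $\varepsilon\ge\alpha/\pi$, Lemma~\ref{le:TV} gives
\[
\delta^{1/(2p)}\le\delta^{1/(2N)}\le Ce^{-c\alpha^2R^2/N}.
\]
From $\E(\bfG_1\mid\bfG)=a\bfG$ and $\E(\bfG_2\mid\bfG)=b\bfG$, we get $\E(\bfW_{\bfS}\mid\bfS,\bfG)=\dot\bfS_\alpha$. Therefore $\E(\bfW_{\bfS}\mid\bfS_\alpha)=\E(\dot\bfS_\alpha\mid\bfS_\alpha)$. Lemma~\ref{le:conditional}, together with \eqref{eq:X-moments} and Lemma~\ref{le:Z}, now yields
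\[
\norm{\E(\dot\bfX_\alpha\mid\bfX_\alpha)}_p\le C\frac NR+C\Bigl(\sqrt N+\frac NR\Bigr)e^{-c\alpha^2R^2/N}.
\]
The integral of the exponential over $[0,\pi/2]$ is at most $C\min\{1,\sqrt N/R\}$. So the right-hand side of~\eqref{eq:path} is at most $CN/R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:QP}]
In this proof, $O$-constants and the small number $\varepsilon\in(0,1)$ depend on $\tau$, $\sigma$ and $B$ only. The moment generating function is analytic for $\abs{\bfs}<\tau$, and hence so is $\tilde v=v+\log(1+E)$. By Cauchy's estimates, the homogeneous parts of $u$ and $\tilde v$ satisfy
\[
\norm{u_k}\le B\tau^{-k},\qquad\norm{\tilde v_k}\le(Bm+1)\tau^{-k}.
\]
In particular, $\abs{\nabla u(\bfzero)}$ and the operator norm of $\Sigma$ are $O(1)$.

Suppose first that $m>\varepsilon\phi$. Then $m/\sqrt\phi\ge\sqrt\varepsilon$ and~\eqref{eq:QP-convex} is trivial. The moment generating function of $\sqrt\phi\,\bfX$ is $e^{O(m)}$ at real points with $\abs{\bfs}=\tau$, so $\sqrt\phi\norm{\bfX}_p=O(m+p)$ by Lemma~\ref{le:net}. Also $\sqrt\phi\norm{\bfY}_p=O(\sqrt{m(m+p)})$. Thus every coupling satisfies~\eqref{eq:QP-coupling}.

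Now let $m\le\varepsilon\phi$. The cumulant generating function of $\bfOmega$ is $\sum_{k\ge1}(\phi u_k+\tilde v_k)$. Therefore the mean $\bfmu$ and the covariance matrix $\Sigma'$ of $\bfX$ satisfy
\[
\abs{\bfmu}=O(m/\sqrt\phi),\qquad\norm{\Sigma'-\Sigma}_{\mathrm{op}}=O(m/\phi).
\]
For small $\varepsilon$, all eigenvalues of $\Sigma'$ are at least $\sigma/2$. The standardised vector $\bfX'=(\Sigma')^{-1/2}(\bfX-\bfmu)$ then satisfies
\[
\abs{\Gamma_k(\ip{\bftheta}{\bfX'})}\le k!\,(2B+1)\phi\,\bigl(\tau\sqrt{\sigma\phi/2}\bigr)^{-k}
\]
for $k\ge3$ and unit vectors $\bftheta$. This implies~\eqref{eq:cumulants} with $1/R=O(1/\sqrt\phi)$. Affine maps preserve convexity, so Theorem~\ref{th:cumulants} proves both assertions with $\bfY'=\bfmu+(\Sigma')^{1/2}\bfG$ in place of $\bfY=\Sigma^{1/2}\bfG$.

It remains to compare these two normal vectors. The eigenvalues $\lambda_j$ of $\Sigma^{-1}\Sigma'$ are $1+O(m/\phi)$. The relative entropy of $\bfY'$ with respect to $\bfY$ is thus
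\[
\frac12\bfmu^\top\Sigma^{-1}\bfmu+\frac12\sum_{j=1}^m(\lambda_j-1-\log\lambda_j)=O\Bigl(\frac{m^2}\phi+\frac{m^3}{\phi^2}\Bigr)=O\Bigl(\frac{m^2}\phi\Bigr),
\]
and Pinsker's inequality gives $\dtv(\bfY',\bfY)=O(m/\sqrt\phi)$. Finally, $\norm{(\Sigma')^{1/2}-\Sigma^{1/2}}_{\mathrm{op}}\le\norm{\Sigma'-\Sigma}_{\mathrm{op}}/\sqrt\sigma$ implies
\[
\norm{\bfY'-\bfY}_p=O\Bigl(\frac m{\sqrt\phi}+\frac m\phi\sqrt{m+p}\Bigr)=O\Bigl(\frac{m+p}{\sqrt\phi}\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:singular}]
Here $O$-constants may depend on everything except $n$ and $p$. Dividing~\eqref{eq:HK} by its value at $\bfzero$, we may assume $u(\bfzero)=v(\bfzero)=0$. Then $u$ is the uniform limit of $\phi_n^{-1}\log\E(e^{\ip{\bfOmega_n}{\bfs}})$. So it is real and convex at real points, and $\Re u(\bfs)\le u(\Re\bfs)$.

We show that $u$ is linear on the kernel $\mathcal N\subseteq\R^m$ of $H_u(\bfzero)$, by the classical argument behind Marcinkiewicz's theorem. Otherwise, there are $\bftheta\in\mathcal N$, $k\ge3$ and a real $a\ne0$ with
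\[
u(z\bftheta)=z\ip{\nabla u(\bfzero)}{\bftheta}+az^k+O(z^{k+1}).
\]
Letting $z\to0$ along the ray of argument $t$ gives $a\cos kt\le a\cos^kt$. This fails for $t=2\pi/k$ if $a>0$, and for $t=\pi/k$ if $a<0$.

Consequently, the orthogonal projection of $\bfOmega_n-\phi_n\nabla u(\bfzero)$ onto $\mathcal N$ has a moment generating function which is $O(1)$ for $\abs{\bfs}\le\tau$. By Lemma~\ref{le:net}, its $L^p$ norm is $O(p)$. If $\mathcal N^\perp\neq\{\bfzero\}$, then Theorem~\ref{th:QP} applies to the projection onto $\mathcal N^\perp$ for large $n$. We extend the resulting coupling to $\bfOmega_n$ by means of conditional distributions. Then $\norm{\bfOmega_n-\bfN_n}_p=O(p)$ for all $p\ge1$, and the assertion follows by summing the exponential series.
\end{proof}

\section{Proof of the Lower Bounds}\label{sec:lower}

We need a cubic form which is bounded on the unit ball and strongly correlated with a convex set. We take a form with random signs, as in the Kahane--Salem--Zygmund inequality, and use it to deform a ball. Zhilova's lower bound for independent sums~\cite{Zhilova} also detects third order terms by a test function with convex sublevel sets.

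\begin{lemma}\label{le:cubic}
For $m\ge3$, there are a real cubic form $P$, consisting of square-free monomials with coefficients in $[-1,1]$, and a compact convex set $K\subseteq\R^m$ such that
\[
\norm P\le1,\qquad\E P(\bfG)^2\ge cm^2,\qquad\abs{\E(P(\bfG);\bfG\in K)}\ge cm.
\]
\end{lemma}
\begin{proof}
Let $\ell=\lfloor m/3\rfloor$ and consider the trilinear form $\sum_{i,j,k\le\ell}\epsilon_{ijk}x_iy_jz_k$ with independent uniform signs. For three fixed real unit vectors, its modulus exceeds $4\sqrt\ell$ with probability at most $2e^{-8\ell}$, by Hoeffding's inequality. The unit sphere of $\R^\ell$ has a $1/4$-net of at most $9^\ell$ points, and $2\cdot9^{3\ell}e^{-8\ell}<1$. So there are signs for which the real norm of the form is at most $16\sqrt\ell$. With these signs, set
\[
P(\bfx)=\frac1{16\sqrt\ell}\sum_{i,j,k\le\ell}\epsilon_{ijk}x_ix_{\ell+j}x_{2\ell+k}.
\]
Separating real and imaginary parts and using the inequality between the geometric and arithmetic means gives $\norm P\le(2/3)^{3/2}$. Moreover, $\E P(\bfG)^2=\ell^2/256$.

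Gaussian hypercontractivity gives $\norm{P(\bfG)}_4\le3^{3/2}\norm{P(\bfG)}_2$. By the Paley--Zygmund and Chebyshev inequalities, there are absolute constants $c_3\in(0,1)$ and $C_2$ such that
\[
F=\bigl\{\bfx\colon\abs{P(\bfx)}\ge c_3m,\ \abs[\big]{\abs{\bfx}^2-m}\le C_2\sqrt m\bigr\}
\]
satisfies $\PP(\bfG\in F)\ge c_3$. By Lemma~\ref{le:polynomial}, applied twice, the Hessian of $P$ at $\bfx$ has operator norm at most $C\abs{\bfx}$. Hence, for a small absolute constant $\varepsilon\in(0,1)$, the sets
\[
K_t^\pm=\bigl\{\bfx\colon\abs{\bfx}^2\le(1+C_2)m,\ \abs{\bfx}^2\mp\varepsilon P(\bfx)/\sqrt m\le t\bigr\}
\]
are convex for all $t$. The function $P\cdot(1_{K_t^+}-1_{K_t^-})$ is non-negative. It is at least $c_3m$ at every $\bfx\in F$ with $\abs{t-\abs{\bfx}^2}<\varepsilon c_3\sqrt m$. Thus the average of its Gaussian expectation over $\abs{t-m}\le(1+C_2)\sqrt m$ is at least $\varepsilon c_3^3m/(1+C_2)$. So one of the sets $K_t^\pm$ has the required property.
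\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
For the first part, we apply Proposition~\ref{prop:Z} with $R=\sqrt n$ and the harmonic cubic $V=P/R$, and set $\bfOmega=\sqrt n\,\bfZ$. By~\eqref{eq:Z-mgf}, the assumptions of Theorem~\ref{th:QP} hold for $\abs{\bfs}\le c_1$ with
\[
\phi=n,\qquad u(\bfs)=\tfrac12\ip{\bfs}{\bfs}+P(\bfs),\qquad v=0,\qquad\abs E\le e^{-c_1n}.
\]
Here $\bfX=\bfZ$, and $\bfY$ is standard normal.

The cubic part of $\exp(\ip{\bfz}{\bfz}/2+V(\bfz))$ is $P/R$. By~\eqref{eq:Z-mgf} and Cauchy's estimates on the unit ball, $\E(Z_iZ_jZ_k)$ for distinct indices is therefore the corresponding coefficient of $P/R$, up to $O(e^{-c_1R^2})$. As $m\le R^2$ and $R$ is large,
\[
\E P(\bfZ)=\frac{\E P(\bfG)^2}R+O(m^3e^{-c_1R^2})\ge\frac{cm^2}R.
\]
On the other hand, $\E P(\bfG)=0$, and Lemmas~\ref{le:polynomial} and~\ref{le:Z} show that every coupling satisfies
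\[
\E\abs{P(\bfZ)-P(\bfG)}\le C\norm{\bfZ-\bfG}_2\bigl(\norm{\bfZ}_4^2+\norm{\bfG}_4^2\bigr)\le Cm\norm{\bfZ-\bfG}_2.
\]
This proves $\norm{\bfZ-\bfG}_2\ge cm/R$.

Next, we apply~\eqref{eq:Poincare} with $q=1$ to $e^U-V$. Its Gaussian mean is $1$ and its gradient is $e^U(\nabla U-\nabla V)+(e^U-1)\nabla V$. By the Cauchy--Schwarz inequality, \eqref{eq:Z-cubic} and Lemma~\ref{le:Z},
\begin{align*}
\norm{e^{U(\bfG)}-1-V(\bfG)}_1&\le2\norm{(\nabla U-\nabla V)(\bfZ)}_1\\
&\qquad+2\norm{e^{U(\bfG)/2}-1}_2\bigl(\norm{\nabla V(\bfZ)}_2+\norm{\nabla V(\bfG)}_2\bigr)\le C\frac{m^2}{R^2}.
\end{align*}
For the set $K$ of Lemma~\ref{le:cubic}, we conclude that
\[
\abs{\PP(\bfZ\in K)-\PP(\bfG\in K)}\ge\frac{cm}R-\frac{Cm^2}{R^2}.
\]
This is at least $cm/(2R)$ once $m/R$ is below a suitable absolute constant.

In the second part, $u(s)=-\log(1-s)$ and $Y$ is standard normal. All cumulants of $X$ are non-negative, and $\Gamma_3(X)=2/\sqrt n$. In the formula for moments in terms of cumulants, we keep only the partitions with one block of size three and all other blocks of size two. With $w=\norm{X-Y}_p$, H\"older's inequality then gives
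\[
\frac2{\sqrt n}\binom p3\E Y^{p-3}\le\E X^p-\E Y^p\le pw(\norm Y_p+w)^{p-1}.
\]
Since $\E\abs Y^p\le Cp^{3/2}\E Y^{p-3}$ and $\norm Y_p\ge c\sqrt p$, it follows that
\[
\liminf_{n\to\infty}\sqrt n\,w\ge\frac2p\binom p3\frac{\norm Y_p\,\E Y^{p-3}}{\E\abs Y^p}\ge cp.\qedhere
\]
\end{proof}

\end{document}
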